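\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\g}{>_{\mathrm{FOSD}}}
\newcommand{\SRE}{\mathrm{SRE}}
\newcommand{\Nash}{\mathrm{Nash}}
\newcommand{\LQRE}{\mathrm{LQRE}}

\title{Weak Bracketing and Heterogeneity in Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study solution concepts under which players respect stochastic dominance and may correlate their choices across unrelated games. We prove a conjecture of Sandomirskiy, Sung, Tamuz and Wincelberg: every anonymous solution concept of this kind describes a fixed population of types, each of which logit responds or best responds to a monotone additive statistic. We also determine exactly which populations arise. Either there is a single type, or every type cares only about the minimum, the mean and the maximum of its payoff.
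\end{abstract}

\section{Introduction}

Suppose that the subjects of an experiment play two unrelated games in one session. Some subjects are more careful than others, so a subject who errs in the first game is more likely to err in the second. An analyst can still hope to predict play in each game without modeling the other, but she cannot expect the two choices to be independent. We ask which solution concepts are available to her.

Sandomirskiy, Sung, Tamuz and Wincelberg (2025), henceforth SSTW, treat the independent case. Their \emph{bracketing} axiom requires the product of solutions of two games to solve the game in which both are played at once. Their main result (Theorem~2 there) combines it with anonymity and with \emph{distribution-monotonicity}, by which a stochastically dominated action is not played more often than an action dominating it. Only \emph{statistic response equilibria} and their refinements survive. In these equilibria players best respond or logit respond to one monotone additive statistic of their payoff.

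Independence leaves no room for unobserved heterogeneity. In their conclusion, SSTW propose to require only that \emph{some} solution of the combined game have the two given solutions as its marginals. We call this \emph{weak bracketing}. They conjecture that the resulting rules are logit equilibria with random precision, together with the analogous mixtures of statistic response equilibria.

Our first result proves this conjecture, for any number of players and with no additional axiom (Theorem~\ref{th:mix}). There is a unique distribution over precisions and statistics, the same in all games, such that every solution averages the responses of these types. Infinite precision must be allowed.

Our second result shows that most such mixtures do not satisfy the axioms, and identifies exactly those that do (Theorem~\ref{th:class}). A heterogeneous opponent makes the risks that a player faces in different games correlated, and few statistics add up across correlated risks. Consequently, heterogeneity is possible only if every type evaluates a lottery by a weighted average of its minimum, mean and maximum, and some types make mistakes. Otherwise, the conclusion of SSTW holds under the weaker axiom. Their theorem follows as a special case (Corollary~\ref{cor}).

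\subsection{Related literature}

The closest work is SSTW, from which we take the model, the axioms and the use of test games. Their proofs multiply probabilities in repeated copies of a game, which weak bracketing does not allow.

Sandomirskiy, Sung, Tamuz and Wincelberg (2023) obtain the one-player counterpart of the conjecture. They characterize random coefficients logit among single-valued, continuous choice rules on menus of deterministic outcomes. The idea of recovering a type from many copies of a menu, through de Finetti's theorem, is theirs; we use it in the finite sampling form of Diaconis and Freedman (1980). The new difficulty in games is that the opponents generate the lotteries, and the axiom says nothing about how they correlate them.

Monotone additive statistics were characterized by Mu, Pomatto, Strack and Tamuz (2024). Our Lemma~\ref{lm:cat} is a variant of their result on dominance under background risk; see also Aubrun and Nechita (2009). We need the background risk to be binomial, and obtain this from a theorem of P\'olya (1928). Turgut (2007) uses a similar positivity argument for majorization. Our test games extract a nearly independent coin from two players' actions, in the manner of Chor and Goldreich (1988).

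Logit equilibrium is due to McKelvey and Palfrey (1995). Versions with heterogeneous players are studied by Rogers, Palfrey and Camerer (2009) and Golman (2011), who take the heterogeneity as given. Brandl and Brandt (2024) and Brandl (2026) characterize Nash and correlated equilibrium by different axioms.

\section{Solution Concepts and Axioms}

There are $n\ge2$ players. A game $G=(A,u)$ consists of finite action sets $A_i$ and payoff functions $u_i\colon A\to\R$. Actions are drawn from an infinite set of labels that is closed under pairing. In a mixed strategy profile $p$ the players randomize independently of one another, and $u_i(a_i,p_{-i})$ denotes the lottery that action $a_i$ yields to player $i$. We write $X\g Y$ if $X$ first-order dominates $Y$ and their distributions differ.

A \emph{solution concept} $S$ selects a nonempty set $S(G)$ of profiles in each game. It is a \emph{refinement} of $S'$ if $S(G)\subseteq S'(G)$ for every $G$.

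\begin{definition}
$S$ satisfies \emph{distribution-monotonicity} if, in every solution $p$ of every game, $u_i(a_i,p_{-i})\g u_i(b_i,p_{-i})$ implies $p_i(a_i)\ge p_i(b_i)$.
\end{definition}

\emph{Expectation-monotonicity} is the stronger axiom that draws the same conclusion whenever $a_i$ has a strictly higher expected payoff than $b_i$.

In the \emph{composite game} $G\otimes H$, each player picks an action in $G$ and an action in $H$, and receives the sum of the two payoffs.

\begin{definition}
$S$ permits \emph{weak bracketing} if for all $p\in S(G)$ and $q\in S(H)$ there is $r\in S(G\otimes H)$ such that, for every $i$, the marginals of $r_i$ are $p_i$ and $q_i$.
\end{definition}

Bracketing is the stronger requirement that one can take $r_i=p_i\times q_i$. By iteration, weak bracketing gives a solution with prescribed marginals in a composite of any finite number of games.

\begin{definition}
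$S$ satisfies \emph{anonymity} if renaming the players in a game and in one of its solutions gives a solution of the renamed game.
\end{definition}

We do not assume continuity, full support, uniqueness of solutions, or invariance to the names of actions. In the games constructed below, players who are not mentioned have one action and a payoff of zero.

\section{Mixed Statistic Response Equilibria}

For a finitely supported lottery $X$, let $K_t[X]=\frac1t\log\E[\ee^{tX}]$. This extends continuously to $t\in\Rb=[-\infty,\infty]$, with $K_{-\infty}$, $K_0$ and $K_\infty$ equal to the minimum, the mean and the maximum. For a probability measure $\mu$ on $\Rb$, let
\[
\Phi_\mu[X]=\int_{\Rb}K_t[X]\dd\mu(t).
\]
Each $\Phi_\mu$ is monotone in first-order dominance and additive over independent sums. These are the monotone additive statistics.

A \emph{type} is a pair $\theta=(\lambda,\mu)$ with precision $\lambda\in[0,\infty]$. When $\lambda=0$ the statistic plays no role, and we set $\mu=\delta_0$. A mixed strategy $\sigma$ of player $i$ is a \emph{response} of $\theta$ to $p_{-i}$ if either $\lambda<\infty$ and
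\[
\sigma(a_i)\propto\exp\big(\lambda\Phi_\mu[u_i(a_i,p_{-i})]\big),
\]
or $\lambda=\infty$ and $\sigma$ is supported on the maximizers of $\Phi_\mu[u_i(\cdot,p_{-i})]$. A \emph{population} is a Borel probability measure $\nu$ on types, where measures $\mu$ carry the weak topology.

\begin{definition}
A profile $p$ is a \emph{mixed statistic response equilibrium} of $G$ with population $\nu$, written $p\in\SRE_\nu(G)$, if for every player $i$
\[
p_i=\int\sigma_i^\theta\dd\nu(\theta),
\]
where $\theta\mapsto\sigma_i^\theta$ is measurable and $\sigma_i^\theta$ is a response of $\theta$ to $p_{-i}$.
\end{definition}

If $\nu$ is a point mass, these are the equilibria $\Nash_\Phi$ and $\LQRE_{\lambda\Phi}$ of SSTW. If $\mu=\delta_0$ almost surely, they are logit equilibria with random precision.

\begin{theorem}\label{th:mix}
Let $S$ permit weak bracketing and satisfy distribution-monotonicity and anonymity. Then there is a unique population $\nu$ such that $S$ is a refinement of $\SRE_\nu$.
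\end{theorem}

We call $\nu$ the \emph{population of $S$}. The proof is in Appendix~\ref{ap:mix}, and we outline it here. We combine a given game with many copies of many tests, each a choice between two lotteries on the same coin. The frequencies of player~1's choices in the tests reveal her type. Distribution-monotonicity then forces her to respond to the given game according to that type.

This requires each coin to be nearly independent of the opponents' play in the other components. Even Nash equilibrium lets an opponent correlate her randomizations across games at will, so the independence has to be built into the test game. Proposition~\ref{pr:coin} in Appendix~\ref{ap:test} does so, distinguishing two cases.

If players always split evenly between actions with identical payoffs, an indifferent opponent can toss the coin. Otherwise, we show that a fixed amount of probability avoids weakly dominated actions, in every game. We then design a game in which almost all actions are weakly dominated, so that this probability must go to near-best responses. As a result both players mix almost uniformly over the rows and columns of a quasi-random matrix. No correlation of the opponent's can bias more than a few rows of such a matrix.

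With three or more players, two opponents can generate the coin between them, and anonymity becomes unnecessary.

\begin{proposition}\label{pr:anon}
Let $n\ge3$, and let $S$ permit weak bracketing and satisfy distribution-monotonicity. Then Theorem~\ref{th:mix} holds with a separate population $\nu_i$ for each player.
\end{proposition}

\section{Heterogeneity and Min-Max-Mean Response}

Theorem~\ref{th:mix} gives a necessary condition. The next result says exactly which populations are compatible with the axioms.

\begin{theorem}\label{th:class}
A population $\nu$ is the population of some solution concept that permits weak bracketing and satisfies distribution-monotonicity and anonymity if and only if one of the following holds:
\begin{enumerate}
\item $\nu$ is a point mass at $(\infty,\mu)$, with $\mu(\R)=1$;
\item $\nu$ is a point mass at $(\lambda,\mu)$, with $\lambda<\infty$;
\item $\nu(\lambda<\infty)>0$, and $\mu(\{-\infty,0,\infty\})=1$ almost surely.
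\end{enumerate}
\end{theorem}

The first two cases are the statistic response equilibria. The third consists of mixtures of the Min-Max-Mean equilibria of SSTW, possibly including some best responders. SSTW reach the Min-Max-Mean form through a scale-invariance axiom. Here it follows from heterogeneity alone.

For example, players who maximize expected payoff with probability $0.9$, and otherwise choose uniformly, are compatible with the axioms. Players who share the statistic $K_{-1}$ but differ in precision are not. Neither are best responders who differ in their risk attitudes.

The proof is in Appendix~\ref{ap:class}. Its idea is as follows. If player~2 is heterogeneous, her choices in two games are correlated. Let player~1 consider a bet on the first choice, while bearing a large risk tied to the second. For finite $t\ne0$, the statistic $K_t$ values the bet conditionally on an extreme realization of the large risk. We arrange for both extremes to make the bet more attractive, which changes player~1's marginal behavior. The mean is unaffected by correlation, and so are the minimum and maximum as long as every combination of actions is played.

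\begin{corollary}\label{cor}
Let $S$ be as in Theorem~\ref{th:mix}, with population $\nu$.
\begin{enumerate}
\item[(a)] If $S$ permits bracketing, then $\nu$ is a point mass.
\item[(b)] If some action has probability zero in some solution of some game, then $S$ is a refinement of $\Nash_\Phi$ for a single statistic $\Phi$.
\item[(c)] If $S$ satisfies expectation-monotonicity, then $\mu=\delta_0$ almost surely.
\end{enumerate}
\end{corollary}

Part (a) is Theorem~2 of SSTW. Part (b) shows that the Nash half of that theorem needs no independence at all. Part (c) characterizes logit equilibrium with a random precision in $[0,\infty]$.

\section{Conclusion}

Weakening bracketing to a condition on marginals adds exactly one family of models, the mixtures of Min-Max-Mean types. An analyst who accepts the axioms may have general risk attitudes or heterogeneity, but not both.

Two questions remain. Like the theorem they extend, our results hold up to refinement, and we do not describe all the refinements that permit weak bracketing. We also do not know whether Proposition~\ref{pr:anon} holds for two players.

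\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Aubrun, G. and I. Nechita (2009). Stochastic domination for iterated convolutions and catalytic majorization. arXiv:0707.0211.
\item Brandl, F. (2026). Axioms for correlated equilibrium. arXiv:2607.06282.
\item Brandl, F. and F. Brandt (2024). An axiomatic characterization of Nash equilibrium. \emph{Theoretical Economics} 19, 1473--1504.
\item Chor, B. and O. Goldreich (1988). Unbiased bits from sources of weak randomness and probabilistic communication complexity. \emph{SIAM Journal on Computing} 17, 230--261.
\item Diaconis, P. and D. Freedman (1980). Finite exchangeable sequences. \emph{Annals of Probability} 8, 745--764.
\item Golman, R. (2011). Quantal response equilibria with heterogeneous agents. \emph{Journal of Economic Theory} 146, 2013--2028.
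\item McKelvey, R. and T. Palfrey (1995). Quantal response equilibria for normal form games. \emph{Games and Economic Behavior} 10, 6--38.
\item Mu, X., L. Pomatto, P. Strack and O. Tamuz (2024). Monotone additive statistics. \emph{Econometrica} 92, 995--1031.
\item P\'olya, G. (1928). \"Uber positive Darstellung von Polynomen. \emph{Vierteljahrsschrift der Naturforschenden Gesellschaft in Z\"urich} 73, 141--145.
\item Rogers, B., T. Palfrey and C. Camerer (2009). Heterogeneous quantal response equilibrium and cognitive hierarchies. \emph{Journal of Economic Theory} 144, 1440--1467.
\item Sandomirskiy, F., P. H. Sung, O. Tamuz and B. Wincelberg (2023). A separability foundation for random coefficients logit. arXiv:2312.04827.
\item Sandomirskiy, F., P. H. Sung, O. Tamuz and B. Wincelberg (2025). Monotonicity and bracketing in games. arXiv:2502.11243.
\item Turgut, S. (2007). Catalytic transformations for bipartite pure states. \emph{Journal of Physics A} 40, 12185--12212.
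\end{list}}

\appendix

\section{Preliminary Results on Lotteries}

Let $B_\beta$ equal $1$ with probability $\beta$ and $0$ otherwise. A \emph{test} is a tuple $\tau=(\beta,y,x_0,x_1)$ of rationals with $0<\beta<1$ and $x_0,x_1>0$. It offers the two options
\[
Z_c=cy+x_cB_\beta,\qquad c\in\{0,1\},
\]
and we put $f_\tau(t)=K_t[Z_1]-K_t[Z_0]$. Let $\Gamma\subset C(\Rb)$ be the additive group generated by the functions $f_\tau$. It contains the rational constants.

\begin{lemma}\label{lm:dense}
$\Gamma$ is dense in $C(\Rb)$ in the supremum norm.
\end{lemma}

\begin{proof}
Let $s_\beta(t)=\beta\ee^t/(1-\beta+\beta\ee^t)$, so that $K_t[xB_\beta]=\int_0^xs_\beta(tv)\dd v$. For rational $r$, the function $N\big(K_t[(1+r/N)B_\beta]-K_t[B_\beta]\big)$ belongs to $\Gamma$ and tends uniformly to $rs_\beta$ as $N\to\infty$. Hence the closure of $\Gamma$ contains the linear span of the constants and of the $s_\beta$ with $\beta$ rational.

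Use $u=s_{1/2}(t)\in[0,1]$ as a coordinate on $\Rb$. Then $s_\beta=(1+\epsilon)u/(1+\epsilon u)$, where $1+\epsilon=\beta/(1-\beta)$. Expanding in powers of $\epsilon$, we see that a signed measure annihilating the span annihilates every power of $u$. It is therefore zero, and the span is dense.
\end{proof}

We use the following theorem of P\'olya (1928). If a real polynomial $Q$ of degree $d$ is positive on $[0,\infty)$, then for large $N$ the coefficients of $(1+v)^NQ(v)$ in degrees $0,\dots,d+N$ are all positive.

\begin{lemma}\label{lm:cat}
Let $X,Y$ be functions on a finite set $\Omega$ with a full-support distribution $P$. Suppose that $K_t[X]>K_t[Y]$ for all $t\in\Rb$. Then there are a rational $x>0$ and an integer $N$ such that
\[
X+x(b_1+\dots+b_N)\g Y+x(b_1+\dots+b_N)
\]
under every distribution of $(\omega,b)\in\Omega\times\{0,1\}^N$ sufficiently close to the product of $P$ and the uniform distribution.
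\end{lemma}

\begin{proof}
Choose $x$ with $2x<\min_t(K_t[X]-K_t[Y])$, and let $X'=\lfloor X/x\rfloor$ and $Y'=\lceil Y/x\rceil$. Then $K_t[X']>K_t[Y']$ for all $t\in\Rb$. Shift both by an integer so that $\min Y'=0$. The polynomial
\[
Q(v)=\sum_{j\ge0}\big(P(X'>j)-P(Y'>j)\big)v^j=\frac{\E[v^{X'}]-\E[v^{Y'}]}{v-1}
\]
has degree $\max X'-1$. It is positive on $[0,\infty)$, by the inequality at $t=\log v$.

Take $N$ from P\'olya's theorem and let $Z=\sum_lb_l$. Under the product distribution, the coefficients of $2^{-N}(1+v)^NQ(v)$ are the differences $\PP(X'+Z>j)-\PP(Y'+Z>j)$. So these are positive for $0\le j<\max X'+N$, and remain so under small perturbations. For other $j$ they vanish under every distribution. The claim follows because $X\ge xX'$ and $Y\le xY'$ before the shift.
\end{proof}

\section{Test Games}\label{ap:test}

In this appendix and the next, $S$ permits weak bracketing and satisfies distribution-monotonicity and anonymity.

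\begin{proposition}\label{pr:coin}
For every test $(\beta,y,x_0,x_1)$ and $\varepsilon>0$, there are a game $T$ and a solution $q\in S(T)$ with the following properties.
\begin{enumerate}
\item Player~1's actions are pairs $(c,\zeta)$ with $c\in\{0,1\}$. They pay $cy+x_c\xi_\zeta$, where $\xi_\zeta\in\{0,1\}$ is a function of the opponents' actions.
\item Let $r$ be a solution of a composite game with marginal $q$ on a component $T$. Let $W$ be an event that specifies the opponents' actions in some of the other components. Then
\[
\E_{\zeta\sim q_1}\big|r(W\cap\{\xi_\zeta=1\})-\beta\,r(W)\big|\le\varepsilon.
\]
\end{enumerate}
\end{proposition}

We need two lemmas. For a prime $m$ and a nonempty proper subset $I\subset\Z_m$, call the symmetric matrix $F(z,s)=\mathbf 1\{z+s\in I\}$ a \emph{cyclic matrix} of density $|I|/m$. Let $J$ be the matrix of ones and $\|\cdot\|$ the operator norm.

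\begin{lemma}\label{lm:matrix}
(a) Let $F$ be cyclic and let $x$ be a distribution on $\Z_m$. If the entries of $Fx$ are all at most the density, or all at least the density, then $x$ is uniform.

(b) For each $\beta\in(0,1)$ there are cyclic matrices $F_m$, for all large primes $m$, with $\kappa_m=\|F_m-\beta J\|/m\to0$. Their densities $\beta_m$ tend to $\beta$. If a random $s\in\Z_m$ takes each value with probability at most $2/m$, then for any event $W$
\begin{equation}\label{eq:extract}
\frac1m\sum_z\big|\PP(W\cap\{F_m(z,s)=1\})-\beta\,\PP(W)\big|\le2\kappa_m.
\end{equation}
\end{lemma}

\begin{proof}
(a) The entries of $Fx$ average to the density, so they all equal it. The singular values of $F$ are $|\sum_{j\in I}\omega^j|$, for $\omega^m=1$. None is zero, because $1+v+\dots+v^{m-1}$ is irreducible. So $F$ is invertible and $x$ is uniform.

(b) Put each $j$ in $I$ independently with probability $\beta$. The singular values of $F-\beta J$ are $|\sum_j(\mathbf 1\{j\in I\}-\beta)\omega^j|$. By Hoeffding's inequality and a union bound, they are all at most $m^{2/3}$ with probability tending to one. Taking $\omega=1$ gives $|\beta_m-\beta|\le\kappa_m$. Finally, the vector $e(j)=\PP(W\cap\{s=j\})$ has $\|e\|_2^2\le2/m$, and the left side of \eqref{eq:extract} is at most $m^{-1/2}\|(F_m-\beta J)e\|_2\le2\kappa_m$.
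\end{proof}

Two actions are \emph{twins} if they give their owner the same payoff against every action profile of the opponents. Given a profile $q$, an action $b'$ \emph{improves} $b$ if it pays at least as much $q_{-i}$-almost surely, and strictly more with positive probability. An action is \emph{maximal} if no action improves it. Let $q_i^-(b)$ be the largest probability of an action that $b$ improves, or $0$ if there is none.

\begin{lemma}\label{lm:surplus}
Suppose that player $i$ has twins $a,a'$ in a game $G$, and that $p_i(a)-p_i(a')=h>0$ for some $p\in S(G)$. Then every solution $q$ of every game $H$ satisfies
\[
\sum_{b\ \mathrm{maximal}}\big(q_i(b)-q_i^-(b)\big)\ge h.
\]
\end{lemma}

\begin{proof}
Take a solution $r$ of $H\otimes G\otimes\dots\otimes G$, with $k$ copies of $G$ and marginals $q,p,\dots,p$. For $x\in A_i^k$, let $D(x)$ be the number of coordinates equal to $a$ minus the number equal to $a'$. Put $E(b)=\sum_xr_i(b,x)D(x)$, so that $\sum_bE(b)=kh$.

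Partition $A_i^k$ into \emph{cubes}, where two sequences lie in the same cube if they differ only by exchanges of $a$ and $a'$. On each cube, $D$ has mean zero and $|D|$ has mean at most $\sqrt k$. If $b'$ improves $b$ and $x,x'$ lie in the same cube, then $(b',x')$ improves $(b,x)$, however the opponents correlate their play. Hence $r_i(b',x')\ge r_i(b,x)$.

If $b$ is improved by $b'$, it follows that $r_i(b,x)\le r_i(\{b'\}\times Q)/|Q|$ for $x$ in a cube $Q$. So $E(b)\le\sqrt k$.

If $b$ improves $b''$, then $r_i(b,x)-r_i(\{b''\}\times Q)/|Q|\ge0$ for $x\in Q$. Multiply by $D(x)\le k$ and sum over $x$. Since $D$ has mean zero on each cube, we get $E(b)\le k(q_i(b)-q_i(b''))$. Also $E(b)\le kq_i(b)$. Thus $E(b)\le k(q_i(b)-q_i^-(b))$ for every $b$.

Use the first bound for non-maximal actions and the second for maximal ones. Then divide by $k$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:coin}]
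Suppose first that player~2 gives twins equal probability in every solution. Write $\beta=l/m$. Let her choose $s\in\{1,\dots,m\}$, with payoff zero, and let $\xi=\mathbf 1\{s\le l\}$, with a single $\zeta$. In any composite game, her actions that differ only in $s$ are twins. So $s$ is uniform and independent of $W$, and the proposition holds.

Otherwise, by anonymity, Lemma~\ref{lm:surplus} applies to players 1 and 2 with some $h>0$. Fix $F=F_m$ from Lemma~\ref{lm:matrix}(b), with $4\kappa_m\le\varepsilon/2$, and let $M>4m/h$.

Each of the two players chooses a \emph{move} $\zeta_i=(z_i,\pi_i,g_i)$. It consists of an index $z_i\in\Z_m$, a \emph{password} $\pi_i\in\{1,\dots,M\}$, and a \emph{guess} $g_i\in\{1,\dots,M^2\}$. A player \emph{hits} if her guess equals the other's password. Guesses above $M$ are \emph{blank}, since they never hit. If exactly one player hits, she wins. Otherwise player~1 wins if $F(z_1,z_2)=1$, and player~2 wins if not. Let $\xi$ indicate that player~1 wins. Player~1 also chooses $c$ and receives $cy+x_c\xi$, while player~2 receives $1-\xi$.

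Let $q$ be any solution. Write $w(\zeta)$ for player~1's probability of winning with the move $\zeta$. For fixed $c$ her lotteries have the same two prizes, so
\begin{equation}\label{eq:comon}
w(\zeta')>w(\zeta)\quad\text{implies}\quad q_1(c,\zeta')\ge q_1(c,\zeta).
\end{equation}
Let $v(z)=\E[F(z,z_2)]$ and $v^*=\max_zv(z)\ge\beta_m$. Note that $w(z,\pi,g)\ge v(z)-\PP(g_2=\pi)$.

\emph{Step 1: hits rarely matter.} Fix $c$, $z$ and $g$. Then $w(z,\pi,g)$ is a constant minus $\ell(\pi)$, the probability that $g_2=\pi$ and this hit turns a win into a loss. As $\sum_\pi\ell(\pi)\le1$, \eqref{eq:comon} and Chebyshev's sum inequality show that the conditional expectation of $\ell(\pi_1)$ is at most $1/M$. Hence $\PP(\xi=0,F(z_1,z_2)=1)\le1/M$. The same argument applies to player~2, so
\begin{equation}\label{eq:hits}
\PP\big(\xi\ne F(z_1,z_2)\big)\le2/M.
\end{equation}

\emph{Step 2: few moves are maximal.} Suppose that $(c,z,\pi,g)$ is maximal and $g$ is blank. Replacing $g$ by a non-blank guess never lowers $\xi$, so no such replacement raises it with positive probability. This means that the events $\{F(z,z_2)=0\}$ and $\{g_2=\pi\}$ coincide almost surely. If $v(z)<1$, that holds for at most one $\pi$. If $v(z)=1$, the move wins for sure. There are $mM^2$ moves with a non-blank guess. So for each $c$, all but at most $2mM^2$ of the maximal actions win for sure.

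\emph{Step 3: some probability goes to near-best moves.} Let $\mathcal G=\{\zeta:w(\zeta)\ge v^*-2/M\}$. At least half of the passwords have $\PP(g_2=\pi)\le2/M$, so $|\mathcal G|\ge M^3/2$.

For $c\in\{0,1\}$ and $s\ge0$, consider the \emph{layer} $U=\{\zeta:q_1(c,\zeta)>s\}$. The strategy $q_1$ is a mixture of the uniform distributions on the sets $\{c\}\times U$, with weights $|U|\dd s$. By \eqref{eq:comon}, no move outside a layer has a higher $w$ than a move inside it. So the mean of $w$ on a layer is at least its mean over all moves, which is at least $\beta_m-1/M$. Let $\chi$ be the total weight of the layers contained in $\mathcal G$.

Call $\zeta\in U$ \emph{isolated} if $(c,\zeta)$ is maximal and improves no action in $\{c\}\times U$. If $(c,\zeta)$ is maximal, it is isolated whenever $q_1^-(c,\zeta)\le s<q_1(c,\zeta)$. By Lemma~\ref{lm:surplus}, the weighted average fraction of isolated moves in a layer is therefore at least $h$.

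A layer that is not contained in $\mathcal G$ contains a move with $w<v^*-2/M$, and hence contains all of $\mathcal G$. Sure wins improve that move, so they are not isolated. By Step~2, the fraction of isolated moves in such a layer is at most $4m/M$. Thus $\chi\ge h-4m/M$, and
\[
\E[\xi]\ge\beta_m+(h-4m/M)(v^*-\beta_m)-2/M.
\]

\emph{Step 4: both indices are nearly uniform.} Steps 2 and 3 apply to player~2 with $1-F$ in place of $F$. With $v_*=\min_z\E[F(z_1,z)]\le\beta_m$, they give
\[
\E[1-\xi]\ge1-\beta_m+(h-4m/M)(\beta_m-v_*)-2/M.
\]
Adding the two inequalities yields $(h-4m/M)(v^*-v_*)\le4/M$. So $v^*$ and $v_*$ tend to $\beta_m$ as $M\to\infty$. By Lemma~\ref{lm:matrix}(a) and compactness, the distributions of $z_1$ and $z_2$ tend to the uniform one.

Choose $M\ge4/\varepsilon$ so large that each index takes each value with probability at most $2/m$. By \eqref{eq:extract} and \eqref{eq:hits}, the expectation in the proposition is at most $4\kappa_m+2/M\le\varepsilon$.
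\end{proof}

\section{Proofs of Theorem~\ref{th:mix} and Proposition~\ref{pr:anon}}\label{ap:mix}

Write $\Lambda(x)=1/(1+\ee^{-x})$, with $\Lambda(-\infty)=0$ and $\Lambda(\infty)=1$.

\paragraph{Step 1: composing the tests.}
Enumerate the tests. For each $k$, make a list of $k$ copies of each of the first $k$ tests, indexed by $l=1,\dots,k^2$. Let $P^k$ be the distribution of $k^2$ independent coins with the corresponding biases $\beta_l$, and let $b_k$ be its smallest atom.

Choose $\eta_k\in(0,1/k)$ with the following property. If the probabilities of $P^k$ are changed by factors in $[1-\eta_k,1+\eta_k]$, then $K_t$ of the total payoff changes by at most $1/k$, for every $t\in\Rb$ and every choice of options. This is possible because $K_t$ is jointly continuous in $t\in\Rb$ and in a full-support probability vector.

For $l=1,\dots,k^2$ in turn, apply Proposition~\ref{pr:coin} to the $l$-th test with $\varepsilon=\eta_kb_k/(2k^3N_l)$. Here $N_l$ is the number of action profiles of player~1's opponents in the $l-1$ games already constructed. Let $T^k$ be the composite of these $k^2$ games. Fix a solution $q^k\in S(T^k)$ whose marginals are the solutions given by the proposition.

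An action of player~1 in $T^k$ is a pair of vectors $(c,\zeta)$. Let $\rho^k_\tau$ be the fraction of the copies of $\tau$ in which she takes option $1$, or $0$ if $\tau$ is not on the list. The random vector $\rho^k$ lies in a countable product of copies of $[0,1]$. Fix a subsequence along which it converges in distribution to a random vector $\rho$.

Now let $G=(A,u)$ and $p\in S(G)$ be arbitrary, and let $\Omega$ be the support of $p_{-1}$. Choose $r^k\in S(G\otimes T^k)$ with marginals $p$ and $q^k$. For each $\zeta$, let $P_\zeta$ be the joint distribution under $r^k_{-1}$ of the opponents' play $\omega\in\Omega$ in $G$ and of the coins $(\xi_{\zeta_l})_l$. Let $P^*=p_{-1}\times P^k$. Call $\zeta$ \emph{accurate} if $P_\zeta/P^*$ takes values in $[1-\eta_k,1+\eta_k]$.

Replacing the coins by independent ones, one at a time, gives
\[
\|P_\zeta-P^*\|_1\le2\sum_l\sum_W\big|r^k(W\cap\{\xi_{\zeta_l}=1\})-\beta_l\,r^k(W)\big|.
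\]
Here $W$ ranges over the $|\Omega|N_l$ events that specify $\omega$ and the opponents' actions in the first $l-1$ test games. The expectation of the right side over $\zeta$ is at most $|\Omega|\eta_kb_k/k$. By Markov's inequality, $\zeta$ is inaccurate with probability at most $|\Omega|/(k\min_\Omega p_{-1})$, which tends to zero.

Let $\mathbf a$ be player~1's action in $G$. Pass to a further subsequence along which $(\mathbf a,\rho^k)$ converges in distribution to $(\mathbf a,\rho)$, and set $\sigma_a=\PP(\mathbf a=a\mid\rho)$. Then $p_1(a)=\E[\sigma_a]$. The distribution of $\rho$ does not depend on $G$ or $p$.

\paragraph{Step 2: a product inequality.}
From now on we also count as a test the \emph{reverse} $\bar\tau$ of a test $\tau$, in which the names of the options are exchanged. Thus $f_{\bar\tau}=-f_\tau$ and $\rho_{\bar\tau}=1-\rho_\tau$. For rational $y$, let $\tau+y$ be the test obtained by changing the constant of $\tau$ so that its function is $f_\tau+y$. Let $[y]$ be the test $(\frac12,y,1,1)$, whose function is the constant $y$. Put $\psi_a(t)=K_t[u_1(a,p_{-1})]$.

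We claim that almost surely, for all $a,b\in A_1$ and all finite lists of tests $\tau_1,\dots,\tau_N$, with repetitions allowed,
\begin{equation}\label{eq:key}
\psi_a-\psi_b+\sum_jf_{\tau_j}>0\text{ on }\Rb
\quad\Longrightarrow\quad
\sigma_a\prod_j\rho_{\tau_j}\ge\sigma_b\prod_j(1-\rho_{\tau_j}).
\end{equation}
There are countably many such conditions, so fix one whose premise holds.

For large $k$, choose distinct copies $l_1,\dots,l_N$ of the tests $\tau_1,\dots,\tau_N$ in $T^k$. Let $E$ be the set of player~1's actions that play $a$ in $G$ and option $1$ of each $\tau_j$ at $l_j$. Let $E'$ be the set of those that play $b$ and option $0$ of each $\tau_j$ at $l_j$. Switching these $N+1$ choices is a bijection from $E'$ to $E$ that leaves $\zeta$ unchanged.

Let $X$ and $Y$ be the total payoffs from these $N+1$ choices in $E$ and in $E'$. Under $P^*$ we have $K_t[X]>K_t[Y]$ for all $t$. Lemma~\ref{lm:cat} supplies a rational $x$ and a number of fair coins. For large $k$, the game $T^k$ contains that many further copies of the test $(\frac12,0,x,x)$, in which both options pay $x$ times a coin.

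Suppose that $\zeta$ is accurate, and condition on all the remaining coins. The conditional distribution of $\omega$ and of the coins just listed is within a factor $1+o(1)$ of the product distribution. So for large $k$ the action in $E$ strictly dominates its preimage in $E'$ conditionally, and hence unconditionally. By distribution-monotonicity, it has at least the same probability.

The bijection changes each coordinate of $\rho^k$ by at most $N/k$, and inaccurate $\zeta$ have vanishing probability. So for every continuous $\varphi\ge0$,
\[
\E[\mathbf 1_E\,\varphi(\rho^k)]\ge\E[\mathbf 1_{E'}\,\varphi(\rho^k)]-o(1),
\]
uniformly in $l_1,\dots,l_N$. Average over all choices of these copies. Sampling with and without replacement differ by $o(1)$, so in the limit
\[
\E\Big[\varphi(\rho)\,\sigma_a\prod_j\rho_{\tau_j}\Big]\ge\E\Big[\varphi(\rho)\,\sigma_b\prod_j(1-\rho_{\tau_j})\Big].
\]
As $\varphi$ is arbitrary, \eqref{eq:key} follows. Taking $a=b$ with $\sigma_a>0$, we also get
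\begin{equation}\label{eq:key0}
\sum_jf_{\tau_j}>0\text{ on }\Rb\quad\Longrightarrow\quad\prod_j\rho_{\tau_j}\ge\prod_j(1-\rho_{\tau_j}).
\end{equation}

\paragraph{Step 3: recovering the type.}
Fix a realization satisfying \eqref{eq:key} and \eqref{eq:key0}. We find a type $(\lambda,\mu)$ of which $\sigma$ is a response to $p_{-1}$, and which satisfies
\begin{equation}\label{eq:type}
\rho_\tau=\Lambda\Big(\lambda\int f_\tau\dd\mu\Big)\quad\text{for all $\tau$, unless $\lambda=\infty$ and the integral is zero.}
\end{equation}

\emph{Case $\rho_{[1]}<1$.} By \eqref{eq:key0}, $\rho_{[1]}\ge1/2$. Adding many copies of $[1]$ in \eqref{eq:key0} and \eqref{eq:key} shows that every $\rho_\tau$ and every $\sigma_a$ is positive. Considering reverses, we get $0<\rho_\tau<1$. Let $L_\tau=\Lambda^{-1}(\rho_\tau)$ and $\lambda=L_{[1]}\ge0$.

If $\sum_jf_{\tau_j}\ge0$, apply \eqref{eq:key0} to $N'$ copies of this list and one copy of $[1]$. This gives $N'\sum_jL_{\tau_j}+\lambda\ge0$ for all $N'$, so $\sum_jL_{\tau_j}\ge0$. Hence $L(\sum_jf_{\tau_j})=\sum_jL_{\tau_j}$ is a well-defined, additive and monotone map on $\Gamma$, with $L(y)=\lambda y$ for rational $y$. It is therefore Lipschitz, and by Lemma~\ref{lm:dense} it extends to a positive linear functional on $C(\Rb)$. By the Riesz theorem, $L(f)=\lambda\int f\dd\mu$ for a probability measure $\mu$. This gives \eqref{eq:type}.

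If $\gamma\in\Gamma$ and $\gamma<\psi_a-\psi_b$, then \eqref{eq:key} gives $\log(\sigma_a/\sigma_b)\ge L(\gamma)$. By density, and by exchanging $a$ and $b$, we obtain $\log(\sigma_a/\sigma_b)=\lambda\int(\psi_a-\psi_b)\dd\mu$. So $\sigma$ is the logit response.

\emph{Case $\rho_{[1]}=1$.} Set $\lambda=\infty$. For rational $y>0$, applying \eqref{eq:key0} to many copies of $[y]$ and the reverse of $[1]$ gives $\rho_{[y]}=1$. Call $\tau$ \emph{refused} if $\rho_\tau<1$. We claim that
\begin{equation}\label{eq:refuse}
\text{if $\sigma_b>0$ and all $\tau_j$ are refused, then }\min_{\Rb}\Big(\psi_a-\psi_b+\sum_jf_{\tau_j}\Big)\le0.
\end{equation}
Otherwise, we could append the reverse of $[y]$ for a small $y>0$. The left product in \eqref{eq:key} would then be zero and the right one positive.

Taking $a=b$ and approximating by rational weights, we see that no convex combination of the functions of refused tests is strictly positive. Separate these combinations from the open cone of strictly positive functions. This yields a probability measure $\mu$ with $\int f_\tau\dd\mu\le0$ for all refused $\tau$. Applied to $\tau$ and to $\bar\tau$, this is \eqref{eq:type}.

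Suppose that $\sigma_b>0$ and $\int(\psi_a-\psi_b)\dd\mu>0$. By Lemma~\ref{lm:dense}, there is $\gamma=\sum_jf_{\tau_j}$ with $\psi_a-\psi_b+\gamma>0$ and $\int\gamma\dd\mu<0$. After shifting the $\tau_j$ by rationals that sum to zero, we may assume that every $\int f_{\tau_j}\dd\mu$ is negative. Then all the $\tau_j$ are refused, contradicting \eqref{eq:refuse}. So $\sigma$ is supported on the maximizers of $\Phi_\mu$.

In both cases, \eqref{eq:type} determines the type as a Borel function $\theta(\rho)$. Indeed, $\lambda=\Lambda^{-1}(\rho_{[1]})$, and for $\lambda>0$
\[
\int f_\tau\dd\mu=\sup\{y\in\mathbb Q:\rho_{\tau-y}>1/2\},
\]
which determines $\mu$ by Lemma~\ref{lm:dense}. Let $\nu$ be the distribution of $\theta(\rho)$; it does not depend on $G$ or $p$. The responses of a type form a closed convex set, so $\sigma^\theta=\E[\sigma\mid\theta]$ is almost surely a response of $\theta$. Moreover, $p_1=\int\sigma^\theta\dd\nu(\theta)$. By anonymity, the same $\nu$ serves every player. So $S$ is a refinement of $\SRE_\nu$.

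\paragraph{Step 4: uniqueness.}
Suppose that $S$ is also a refinement of $\SRE_{\nu'}$. Generate player~1's action under $q^k$ by first drawing $\theta'=(\lambda',\mu')$ from $\nu'$. The estimate of Step~1, with $G$ omitted, shows that $\zeta$ is accurate with probability tending to one. Let $\Delta_l$ be the $\mu'$-integral of the function of the $l$-th test. For accurate $\zeta$, the value of $(c,\zeta)$ to $\theta'$ is within $1/k$ of a constant plus $\sum_lc_l\Delta_l$.

Condition on $\theta'$ and on an accurate $\zeta$. If $\lambda'<\infty$, the distribution of $c$ has density at most $\ee^{2\lambda'/k}$ with respect to independent choices with probabilities $\Lambda(\lambda'\Delta_l)$. If $\lambda'=\infty$, then $c_l=\mathbf 1\{\Delta_l>0\}$ whenever $|\Delta_l|>2/k$. Thus $\rho^k_\tau-\Lambda(\lambda'\int f_\tau\dd\mu')$ tends to zero in probability, on the set of types for which it is defined.

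Take a limit in distribution $(\theta',\rho)$ of $(\theta',\rho^k)$ along a further subsequence. The distribution of $\theta'$ is fixed, and bounded Borel functions of $\theta'$ are $L^1(\nu')$-limits of continuous ones. So the limit satisfies \eqref{eq:type} with the type $\theta'$. Hence $\theta'=\theta(\rho)$ almost surely, and $\nu'=\nu$. This proves Theorem~\ref{th:mix}. \qed

\begin{proof}[Proof of Proposition~\ref{pr:anon}]
For a given player, say player~1, the argument above uses anonymity only through Proposition~\ref{pr:coin}. If some opponent always gives twins equal probability, she can toss the coin as before.

Otherwise, Lemma~\ref{lm:surplus} applies to players 2 and 3. Let them play the password game with win-or-lose payoffs, so that their indices take each value with probability at most $2/m$. Player~1 chooses only $c$, and her coin is $\xi=F_m(z_2,z_3)$. Let $e_i(z)$ be the probability that player $i$ chooses the index $z$ and the actions specified for her by $W$. As the players randomize independently,
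\[
|r(W\cap\{\xi=1\})-\beta\,r(W)|\le|e_2^\top(F_m-\beta J)e_3|\le2\kappa_m.
\]
So Proposition~\ref{pr:coin} holds for large $m$.
\end{proof}

\section{Proofs of Theorem~\ref{th:class} and Corollary~\ref{cor}}\label{ap:class}

Necessity follows from Lemmas~\ref{lm:finite}--\ref{lm:homog}. In these, $S$ permits weak bracketing and is a refinement of $\SRE_\nu$.

\begin{lemma}\label{lm:finite}
Suppose that $\nu(\lambda<\infty)>0$ and $\nu$ is not a point mass. Then $\mu(\{-\infty,0,\infty\})=1$ almost surely, and $S$ does not permit bracketing.
\end{lemma}

\begin{proof}
If $\lambda$ is not almost surely constant, let $Z$ be the constant $1$. Otherwise $\lambda$ is a constant in $(0,\infty)$ and $\mu$ is not constant. In that case, by Lemma~\ref{lm:dense}, we can choose $Z=xB_\beta$ with rational $\beta$ so that $\Phi_\mu[Z]$ is not constant. In both cases
\[
\alpha(\theta)=\frac{2}{2+\exp(\lambda\Phi_\mu[Z])}
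\]
is not almost surely constant. Put $\bar\alpha=\E[\alpha]\in(0,1)$ and $\alpha'=\E[\alpha^2]/\E[\alpha]>\bar\alpha$.

In the game $G_y$, player~2 chooses $d\in\{-1,0,1\}$. She receives $Z$ if $d=0$, and zero otherwise. When $Z$ is random, it is realized as a function of a label chosen by player~1, which does not affect player~1's payoff; a uniform label gives the distribution of $Z$. Player~1 also chooses $c\in\{0,1\}$, and receives $y$ if $c=0$ and $|d|$ if $c=1$. The game $H_L$ is the same for player~2, whose action we now call $d'$. Player~1 chooses only a label there, and receives $Ld'$.

Labels are used only when all precisions are finite, so they are uniform and independent in every solution of these games and of $G_y\otimes H_L$. Hence, in the composite game, type $\theta$ of player~2 chooses $d$ and $d'$ independently, each equal to $1$ and to $-1$ with probability $\alpha(\theta)/2$. All nine pairs $(d,d')$ have positive probability, and
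\[
\PP(|d|=1)=\bar\alpha,\qquad\PP(|d|=1\mid d'=1)=\PP(|d|=1\mid d'=-1)=\alpha'.
\]
In particular, no solution of the composite game is a product, so bracketing fails.

Define $V=\Phi_\mu[B_{\bar\alpha}]$ and $V_L=\Phi_\mu[|d|+Ld']-\Phi_\mu[Ld']$. The difference $K_t[|d|+Ld']-K_t[Ld']$ lies in $[0,1]$. It equals $K_t[B_{\bar\alpha}]$ for $t\in\{-\infty,0,\infty\}$. For all other $t$, it tends to $K_t[B_{\alpha'}]>K_t[B_{\bar\alpha}]$ as $L\to\infty$. So $V_L\to V_\infty\ge V$, with equality only if $\mu(\{-\infty,0,\infty\})=1$.

Take $y$ outside the countable set of atoms of $V$, $V_\infty$ and the $V_L$ with integer $L$. By weak bracketing, the probability of $c=1$ is the same in $G_y$ and in $G_y\otimes H_L$:
\[
\int\Lambda\big(\lambda(V-y)\big)\dd\nu=\int\Lambda\big(\lambda(V_L-y)\big)\dd\nu.
\]
Let $L\to\infty$. Since $V_\infty\ge V$, the two limiting integrands agree almost surely. Using a countable dense set of $y$, we get $V_\infty=V$ for almost every type with $\lambda>0$. Types with $\lambda=0$ have $\mu=\delta_0$ by convention.
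\end{proof}

The next lemma extends to populations the non-existence example in Proposition~1 of SSTW.

\begin{lemma}\label{lm:noext}
If $\lambda=\infty$ almost surely, then $\mu(\R)=1$ almost surely.
\end{lemma}

\begin{proof}
Otherwise there is $w>0$ such that the types with $\mu(\{-\infty,\infty\})\ge w$ have mass at least $w$. Take $L>1/w$ and consider the game
\[
\begin{array}{c|c|c}
&a_2&b_2\\\hline
a_1&(L,0)&(0,1)\\
b_1&(-L,L)&(1,-L)
\end{array}
\]
Best responses to pure strategies are strict, common to all types, and form a cycle. So both players use both actions in any solution $p$.

For player~2, $K_t$ of the payoff from $a_2$ exceeds that from $b_2$ by at least $L-1$ if $t=\pm\infty$, and by at least $-1$ otherwise. So the types above choose $a_2$, and $p_2(a_2)\ge w$.

Let $X$ and $Y$ be player~1's lotteries from $a_1$ and $b_1$. For $t\ge0$ we have $K_t[X]\ge\E[X]\ge Lw>1\ge K_t[Y]$. For $t\le0$ we have $K_t[X]\ge0>1-Lw\ge\E[Y]\ge K_t[Y]$. So no type chooses $b_1$, a contradiction.
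\end{proof}

\begin{lemma}\label{lm:homog}
If $\lambda=\infty$ almost surely, then $\nu$ is a point mass.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:noext}, almost every $\Phi_\mu$ is strictly monotone and is continuous in the probabilities of finitely many fixed prizes. In particular, an action whose lottery is strictly dominated is never played.

Suppose that $\nu$ is not a point mass. By Lemma~\ref{lm:dense}, there are options $Z_d=dy+x_dB_\beta$ for which $\Delta=\Phi_\mu[Z_1]-\Phi_\mu[Z_0]$ is not almost surely constant. By continuity, we may take $\beta$ to be the density of a cyclic matrix $F$. Adjusting $y$, we may assume that $\Delta\ne0$ almost surely and that $\alpha=\nu(\Delta>0)\in(0,1)$.

\emph{Two games.} In $G_\ell$, player~2 chooses $d\in\{0,1\}$ and a column $s$ of $F$. Player~1 chooses $c\in\{0,1\}$ and two rows $z_0,z_1$. With $\xi=F(z_d,s)$, player~2 receives $dy+x_d\xi$ and player~1 receives $cd+(1-c)\ell-\xi$.

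The game $H_{L,m}$ is the same for player~2, with $F_m$ from Lemma~\ref{lm:matrix}(b) in place of $F$; we mark its variables by primes. Player~1 chooses only the rows $z_0',z_1'$. She receives $-\xi'$ if $d'=0$, and $L(1-2\xi')$ if $d'=1$, where $L>0$.

Consider a solution of $G_\ell$. If $d$ is played, then the distribution of $z_d$ and the conditional distribution of $s$ given $d$ form a saddle point of $F$. Indeed, any other play would use a strictly dominated lottery. By Lemma~\ref{lm:matrix}(a), both distributions are uniform.

Both values of $d$ are played. If only $d$ were, every action $(d,s)$ would yield $Z_d$, while some action $(1-d,s)$ would yield at least $Z_{1-d}$, which a positive mass of types strictly prefers. Thus $z_0$ and $z_1$ are each uniform, $s$ is uniform and independent of $d$, and $\PP(d=1)=\alpha$. For large $m$, the same reasoning shows that $z_0'$, $z_1'$ and $s'$ are each uniform in $H_{L,m}$.

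In $G_\ell$, the coin $\xi$ is independent of $d$ for every action of player~1. So with $V=\Phi_\mu[B_\alpha]$, any $p\in S(G_\ell)$ satisfies
\begin{equation}\label{eq:upper}
p_1(c=1)\le\nu(V\ge\ell).
\end{equation}

\emph{The composite game.} Fix $\ell$, $L$ and $p$. Take solutions of $G_\ell\otimes H_{L,m}$ whose marginals are $p$ and a solution of $H_{L,m}$, and let $m\to\infty$.

Call a column $s'$ \emph{typical} if, for $j=0,1$ and every event $W$ determined by player~1's action in $G_\ell$,
\[
|\PP(W\cap\{F_m(z_j',s')=1\})-\beta\,\PP(W)|\le\sqrt{\kappa_m}.
\]
Define typical rows in the same way, using the random column $s'$ and events determined by $(d,s,d')$. The number of events does not depend on $m$. By \eqref{eq:extract}, each player's choices are typical with probability tending to one.

For typical $s'$, the value of $(d,s,d',s')$ to a given type tends uniformly to $\Phi_\mu[Z_d]+\Phi_\mu[Z_{d'}]$. So for large $m$, an optimal action of that type with typical $s'$ has $d=d'=\mathbf 1\{\Delta>0\}$. Therefore $\PP(d\ne d')\to0$.

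For typical rows, it follows that $(d,d',\xi,\xi')$ tends uniformly to the distribution in which $d'=d$ is $B_\alpha$ and $\xi,\xi'$ are copies of $B_\beta$, with $d,\xi,\xi'$ independent. Let $Y$ be player~1's payoff from $H_{L,m}$ under this limit, and put $V_L=\Phi_\mu[d+Y]-\Phi_\mu[Y]$. A type with $V_L>\ell$ that uses typical rows must choose $c=1$ once $m$ is large. Hence $p_1(c=1)\ge\nu(V_L>\ell)$.

Combine this with \eqref{eq:upper} and integrate over $\ell\in[0,1]$, to get $\E[V_L]\le\E[V]$. Both extreme values $\pm L$ of $Y$ occur only when $d=1$. So as $L\to\infty$, $K_t[d+Y]-K_t[Y]\to1$ for every $t\ne0$. Thus $V_L$ tends to $\mu(\{0\})\alpha+1-\mu(\{0\})$, which is strictly greater than $V$ unless $\mu=\delta_0$. By bounded convergence, $\mu=\delta_0$ almost surely. So $\nu$ is a point mass, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
Necessity follows from the three lemmas. For sufficiency in cases 1 and 2, take $S=\SRE_\nu$. It is nonempty in every game by Proposition~1 of SSTW, which states that $\LQRE_{\lambda\Phi_\mu}$ equilibria always exist and that $\Nash_{\Phi_\mu}$ equilibria always exist if $\mu(\R)=1$. The axioms follow from the additivity and monotonicity of $\Phi_\mu$, which is strictly monotone in case 1.

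In case 3, define
\[
\Psi_\theta(a_i,p)=\mu(\{-\infty\})\min_{a_{-i}}u_i(a_i,a_{-i})+\mu(\{0\})\,\E[u_i(a_i,p_{-i})]+\mu(\{\infty\})\max_{a_{-i}}u_i(a_i,a_{-i}).
\]
Call a strategy \emph{admissible} for $\theta$ at $p$ if it is a response with $\Psi_\theta$ in place of $\Phi_\mu$, subject to one more condition: if $\lambda=\infty$ and $\mu(\{0\})=0$, ties in $\Psi_\theta$ are broken in favor of the highest expected payoff. Let $S(G)$ consist of the profiles $p$ in which each $p_i$ is a $\nu$-average of strategies admissible at $p$.

This $S$ is anonymous. Since $\nu(\lambda<\infty)>0$, its solutions have full support, so $\Psi_\theta$ agrees with $\Phi_\mu$ on them. Thus $S$ is a refinement of $\SRE_\nu$.

\emph{Existence.} For each type, the set of admissible strategies is nonempty and convex, and has a closed graph in $p$. (When $\mu(\{0\})=0$, the function $\Psi_\theta$ does not depend on $p$.) The set of their averages has the same properties. To check the closed graph, let $p^k\to p$ and take a weak limit in $L^2(\nu)$ of selections admissible at $p^k$. By Mazur's lemma, it is an almost sure limit of convex combinations of tails of the sequence, and so is admissible at $p$. Kakutani's theorem now gives $S(G)\ne\emptyset$.

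\emph{Distribution-monotonicity.} If $a_i$ strictly first-order dominates $b_i$ in a solution, then $a_i$ has a weakly higher $\Psi_\theta$ and a strictly higher mean. So types with $\lambda<\infty$ play $a_i$ at least as often as $b_i$, and types with $\lambda=\infty$ never play $b_i$.

\emph{Weak bracketing.} Let $p_i=\int\sigma_i^\theta\dd\nu$ and $q_i=\int\hat\sigma_i^\theta\dd\nu$ be solutions of $G$ and $H$. Put $r_i=\int\sigma_i^\theta\times\hat\sigma_i^\theta\dd\nu$, which has the required marginals. The mean and $\Psi_\theta$ are additive across the two components under any correlation. So $\sigma_i^\theta\times\hat\sigma_i^\theta$ is admissible at $r$, and $r\in S(G\otimes H)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (a) follows from Lemmas~\ref{lm:finite} and~\ref{lm:homog}. In part (b), a zero probability forces $\nu(\lambda<\infty)=0$, so case 1 of Theorem~\ref{th:class} holds.

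For part (c), return to Step~2 of Appendix~\ref{ap:mix}, with $a=b$ and a single test $\tau$ satisfying $f_\tau(0)>0$. For large $k$ and accurate $\zeta$, the switch strictly raises the expected payoff. Expectation-monotonicity and the same limit then give $\rho_\tau\ge1/2$ almost surely. By \eqref{eq:type}, types with $\lambda>0$ therefore have $\int f_\tau\dd\mu\ge0$ whenever $f_\tau(0)>0$. Applying this to all shifts and reverses yields $\int f_\tau\dd\mu=f_\tau(0)$ for every test. So $\mu=\delta_0$ by Lemma~\ref{lm:dense}.
\end{proof}

\end{document}
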